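\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\hat}[1]{\widehat{#1}}

\begin{document}

\title[A corrected formula in the $3/4$-plane]{Stationary Brownian motion in a $3/4$-plane: a corrected integral formula and a short proof via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayolle, Franceschi and Raschel gave a contour integral for the Laplace transform of the stationary boundary measure of reflected Brownian motion in a three-quarter plane. We show that their formula is false as printed: it uses the angle $\beta$ of the missing sector where the angle $2\pi-\beta$ of the wedge is required. We prove the corrected formula for the same range of parameters and on a larger domain. The proof is short and self-contained. Up to an elementary factor, the transform is a function with positive real part on a strip, so Poisson's formula gives its logarithm.
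\end{abstract}
\maketitle

\section{Introduction}

\subsection{Reflected Brownian motion outside a quadrant}
Obliquely reflected Brownian motion in a wedge of angle $\zeta\in(0,2\pi)$ was constructed by Varadhan and Williams \cite{VW}, and Williams \cite{W1} found its invariant measure in the absence of drift. With a drift, the stationary distribution is usually described by the Laplace transforms of two boundary measures. For $\zeta<\pi$, Franceschi and Raschel \cite{FR} expressed these transforms as Cauchy integrals by solving a boundary value problem (BVP); see also \cite{BEFHR} and the survey \cite{Fr}. Flin \cite{Fl} recently treated $\zeta=\pi$.

A linear map reduces the case $\zeta>\pi$ to the three-quarter plane. For this model, Fayolle, Franceschi and Raschel first obtained a vector BVP \cite{FFR1}. In \cite{FFR2} they stated a scalar BVP and, as their main result, an integral formula \cite[Theorem~4.3]{FFR2}. That theorem is the subject of this note. We know of no other derivation of it, and of no earlier correction. All references to \cite{FFR2} are to the arXiv text.

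\subsection{Main results and outline of the proof}
The theorem cannot be proved as printed. For the identity covariance and the drift $(-1,-1)$, it assigns the same value at $p=0$ and at $p=2$ to a strictly decreasing function. The defect goes beyond normalization, since the underlying boundary condition fails for all parameters outside a hypersurface. Both facts are proved in Section~\ref{sec:diff}.

Our main result, Theorem~\ref{thm:main}, is the corrected statement. It has the same hypotheses and the same shape as the printed one. The gluing function has exponent $\pi/\zeta$ instead of $\pi/(2\pi-\zeta)$, the contour lies on the next sheet, and the inequality defining the index is reversed. The proof has three steps.
\begin{enumerate}
\item[(i)] By Liouville's theorem, the two boundary transforms are, up to explicit factors, pieces of one holomorphic function $\Phi$ on a strip of width $\zeta$.
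\item[(ii)] The boundary measures are positive, so $\Re\Phi>0$ on both sides of the strip. Because $\zeta<2\pi$, this inequality passes to the interior.
\item[(iii)] Hence $\log\Phi$ exists and has a bounded imaginary part with known boundary values. Poisson's formula concludes.
\end{enumerate}
Step (i) replaces the two functional equations imported from \cite{FFR1}, which involve the stationary density and its normal derivative on the diagonal. We need neither densities nor moments. Steps (ii) and (iii) replace the method of \cite{FR}, to which \cite{FFR2} refers for its final step. There is no reduction of a Carleman problem to a Riemann problem, no winding number to compute, and no use of the Sokhotski--Plemelj formulas.

Several ingredients are borrowed. Cutting the domain into two convex pieces, and linking the two transforms through a third function on a covering of the kernel curve, comes from \cite{FFR1,FFR2} and, for lattice walks, from Elvey Price \cite{EP}. A related continuation is used for the Helmholtz equation in non-convex angles, see Komech and Merzon \cite{KM}. Our use of Liouville's theorem is the classical Wiener--Hopf argument. The angular parametrization is that of \cite{BEFHR}, and the shape of the final formula is due to \cite{FR}. Functions with positive real part also appear in the driftless theory of \cite{BCMR}. We have not seen step (ii) used for kernel equations.

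\section{The semimartingale model}\label{sec:model}

\subsection{The process}
Let $S=\{z\in\Rr^2: z_1\geq0\text{ or }z_2\geq0\}$. Fix a positive definite matrix $\Sigma=\left(\begin{smallmatrix}\sigma_1&\rho\\ \rho&\sigma_2\end{smallmatrix}\right)$, a drift $\mu=(\mu_1,\mu_2)$ and vectors $R_1=(r_1,1)$, $R_2=(1,r_2)$. As in \cite{FFR2}, assume
\begin{equation}\label{eq:hyp}
\mu_1<0,\qquad \mu_2<0,\qquad \mu_1-r_1\mu_2>0,\qquad \mu_2-r_2\mu_1>0.
\end{equation}
Then $r_1>\mu_1/\mu_2>0$ and $r_2>\mu_2/\mu_1>0$, so $r_1r_2>1$. The reflected Brownian motion is a continuous adapted process in $S$ of the form
\begin{equation}\label{eq:Z}
Z_t=Z_0+X_t+R_1Y^1_t+R_2Y^2_t .
\end{equation}
Here $X$ is a Brownian motion started at $0$, with covariance $\Sigma$ and drift $\mu$. The processes $Y^1,Y^2$ are continuous, non-decreasing and start at $0$. They increase only when $Z$ lies in $(-\infty,0]\times\{0\}$ and in $\{0\}\times(-\infty,0]$, respectively. We have
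\begin{equation}\label{eq:osc}
Y^j_t-Y^j_s\leq\max_{s\leq a\leq b\leq t}|X_b-X_a| .
\end{equation}
For $j=1$, this follows from the second coordinate of \eqref{eq:Z}, written between the first and last zeros of $Z^2$ in $[s,t]$, and from $r_2>0$. The case $j=2$ is symmetric.

We suppose that $Z$ is stationary, with marginal law $\Pi$. This is also the standing assumption of \cite{FFR2}; Appendix~\ref{app} checks that such a process exists. The boundary measures on $(-\infty,0]$ are
\[
\nu_j(\cdot)=\mathbb E\int_0^1\mathbf 1_{\{Z^j_t\in\,\cdot\,\}}\,\dd Y^j_t,\qquad j=1,2 .
\]
They are finite by \eqref{eq:osc}.

\subsection{Basic adjoint relationship}
Let $\mathcal G=\frac12\nabla\cdot\Sigma\nabla+\mu\cdot\nabla$. If $f\in C^2(\Rr^2)$ is bounded, with bounded first and second derivatives, the expectation of It\^o's formula on $[0,1]$ reads
\begin{equation}\label{eq:BAR}
\int\mathcal Gf\,\dd\Pi+\int R_1\cdot\nabla f(z,0)\,\dd\nu_1(z)+\int R_2\cdot\nabla f(0,z)\,\dd\nu_2(z)=0 .
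\end{equation}

\section{The functional equation}

We keep the notation of \cite{FFR2}:
\begin{gather*}
L(p,q)=\int e^{pz_1+qz_2}\,\dd\Pi,\qquad A(p)=\int e^{pz}\,\dd\nu_1(z),\qquad B(q)=\int e^{qz}\,\dd\nu_2(z),\\
K=\tfrac12(\sigma_1p^2+2\rho pq+\sigma_2q^2)+\mu_1p+\mu_2q,\qquad u=r_1p+q,\qquad v=p+r_2q .
\end{gather*}
Call a function \emph{regular} on a closed subset of $\Cc$ if it is continuous there and holomorphic in the interior. Thus $A$ and $B$ are bounded and regular on the closed right half-plane. For imaginary $p$ and $q$, the choice $f=e^{pz_1+qz_2}$ in \eqref{eq:BAR} gives
\begin{equation}\label{eq:FE}
K(p,q)L(p,q)+u(p,q)A(p)+v(p,q)B(q)=0 .
\end{equation}
Set one variable to $0$, divide by the other and let it tend to $0$. This yields $\mu_1+r_1A(0)+B(0)=0$ and $\mu_2+A(0)+r_2B(0)=0$, whence
\begin{equation}\label{eq:mass}
A(0)=\frac{\mu_1r_2-\mu_2}{1-r_1r_2}>0,\qquad B(0)=\frac{\mu_2r_1-\mu_1}{1-r_1r_2}>0 .
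\end{equation}

On $(i\Rr)^2$ we have $\Re K<0$ except at the origin, so we cannot simply set $K=0$ in \eqref{eq:FE}. The next lemma gets around this.

\begin{lem}\label{lem:F}
There is a function $F(p,q)=f_0(p)+f_1(p)q+f_2(p)q^2$, with each $f_n$ regular and $O(1+|p|^2)$ on $\{\Re p\leq0\}$, such that at the zeros of $K$
\[
F=uA\quad\text{if }\Re p=0,\ \Re q\leq0,\qquad\quad F=-vB\quad\text{if }\Re p\leq0,\ \Re q\geq0 .
\]
\end{lem}

\begin{proof}
Write $L=L_++L_-$, where $L_+$ is the integral over $\{z_2\geq0\}$ and $L_-$ the integral over $\{z_1\geq0,\ z_2<0\}$. Put
\[
F_+=KL_++uA\quad(\Re p=0,\ \Re q\leq0),\qquad F_-=-KL_--vB\quad(\Re p\leq0,\ \Re q\geq0).
\]
On these sets $|L_\pm|\leq1$. Let $F(p,\cdot)$ be the polynomial of degree at most $2$ that agrees with $F_-(p,\cdot)$ at $q=0,1,2$. Its coefficients have the stated properties.

Fix $p\in i\Rr$. By \eqref{eq:FE} and Morera's theorem, $F_+(p,\cdot)$ and $F_-(p,\cdot)$ form one entire function, which is $O(1+|q|^2)$. By Liouville's theorem it is a polynomial of degree at most $2$, so it equals $F(p,\cdot)$.

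Now fix $q$ with $\Re q\geq0$. The function $(F-F_-)(\cdot,q)$ is regular on $\{\Re p\leq0\}$ and vanishes on $i\Rr$. By the reflection principle it vanishes identically. Hence $F$ extends both $F_+$ and $F_-$, and it remains to set $K=0$.
\end{proof}

We next parametrize the zeros of $K$. Let
\[
\beta=\arccos\frac{-\rho}{\sqrt{\sigma_1\sigma_2}},\qquad \zeta=2\pi-\beta\in(\pi,2\pi),\qquad m=\sqrt{\mu\cdot\Sigma^{-1}\mu},\qquad k_j=\frac{m}{\sqrt{\sigma_j}\,\sin\beta}.
\]
Define $\theta_1,\delta_1\in(0,\pi)$ and $\omega_1$ by
\[
\cot\theta_1=\frac{\rho-\sigma_2\mu_1/\mu_2}{\sqrt{\det\Sigma}},\qquad \cot\delta_1=\frac{\rho-\sigma_2r_1}{\sqrt{\det\Sigma}},\qquad \omega_1=2\delta_1-\theta_1,
\]
and define $\theta_2,\delta_2,\omega_2$ by exchanging the indices. By \eqref{eq:hyp} we have $\theta_j<\delta_j$, so
\begin{equation}\label{eq:omega}
0<\theta_j<\omega_j<2\pi-\theta_j .
\end{equation}
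For $\omega\in\Cc$, set
\[
\hat p(\omega)=k_1(\cos\omega-\cos\theta_1),\qquad \hat q(\omega)=k_2\bigl(\cos(\zeta-\omega)-\cos\theta_2\bigr),
\]
and write $\hat u=u(\hat p,\hat q)$, $\hat v=v(\hat p,\hat q)$.

\begin{lem}\label{lem:param}
We have $\theta_1+\theta_2=\zeta$ and $K(\hat p,\hat q)=0$. Moreover $\hat u=s_0s_1$ and $\hat v=-s_0s_2$, where, for some constants $c_1,c_2>0$,
\[
s_0(\omega)=\sin\frac{\theta_1-\omega}2,\qquad s_1(\omega)=c_1\sin\frac{\omega_1-\omega}2,\qquad s_2(\omega)=c_2\sin\frac{\omega_2-\zeta+\omega}2 .
\]
\end{lem}

\begin{proof}
With $\xi=(p,q)+\Sigma^{-1}\mu$ we have $2K=\xi\cdot\Sigma\xi-m^2$. The identity
\[
\cos^2\omega-2\cos\zeta\cos\omega\cos(\zeta-\omega)+\cos^2(\zeta-\omega)=\sin^2\zeta
\]
shows that $\xi(\omega)=(k_1\cos\omega,\,k_2\cos(\zeta-\omega))$ satisfies $\xi\cdot\Sigma\xi=m^2$. For real $\omega$ it describes this whole ellipse, so $\xi(\theta)=\Sigma^{-1}\mu$ for some $\theta\in[0,2\pi)$. Multiplying by $\Sigma$ gives
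\[
\mu_1=-m\sqrt{\sigma_1}\,\sin(\zeta-\theta),\qquad \mu_2=-m\sqrt{\sigma_2}\,\sin\theta .
\]
Hence $\theta$ and $\zeta-\theta$ lie in $(0,\pi)$. The function
\[
\varphi(t)=\frac{k_2\sin(\zeta-t)}{k_1\sin t}=\frac{\rho-\sqrt{\det\Sigma}\,\cot t}{\sigma_2}
\]
is increasing on $(0,\pi)$, and $\varphi(\theta)=\mu_1/\mu_2=\varphi(\theta_1)$. So $\theta=\theta_1$, and by symmetry $\zeta-\theta=\theta_2$. This proves the first two claims.

The derivative $\hat u'(t)=k_1(\varphi(t)-r_1)\sin t$ is a linear combination of $\sin t$ and $\cos t$ that passes from negative to positive at $\delta_1$. It therefore equals $\frac{c_1}2\sin(t-\delta_1)$ with $c_1>0$. Integrating from $\theta_1$, where $\hat u$ vanishes, gives $\hat u=s_0s_1$. For $\hat v$, exchange the indices and replace $\omega$ by $\zeta-\omega$.
\end{proof}

The extreme abscissas of the ellipse $\{K=0\}\cap\Rr^2$ are the branch points $p_1=\hat p(\pi)<0$ and $p_2=\hat p(0)>0$. Its highest point has parameter $\zeta$ and ordinate $q_2=\hat q(\zeta)$. The line $u=0$ meets it at the origin and at the point of parameter $\omega_1$, whose abscissa is
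\[
p_0=\hat p(\omega_1)=\frac{2(\mu_2r_1-\mu_1)}{\sigma_1+\sigma_2r_1^2-2\rho r_1}<0 .
\]

\section{The boundary value problem and its solution}

Write $\omega=x+iy$, and let $\Omega$ be the strip $\{0\leq x\leq\zeta\}$.

\begin{thm}\label{thm:BVP}
There is a regular function $\Phi=O(e^{4|y|})$ on $\Omega$ such that
\begin{equation}\label{eq:BVP}
\Phi=s_1\,A(\hat p)\ \text{ near the side }x=0,\qquad \Phi=s_2\,B(\hat q)\ \text{ near the side }x=\zeta .
\end{equation}
\end{thm}

\begin{proof}
Put $x_j=x_j(y)=\arccos(\cos\theta_j/\cosh y)\in(0,\pi)$, so that
\begin{equation}\label{eq:re}
\Re\hat p=k_1(\cos x-\cos x_1)\cosh y,\qquad \Re\hat q=k_2\bigl(\cos(\zeta-x)-\cos x_2\bigr)\cosh y .
\end{equation}
We claim that $|x_1-x_2|<\beta$ and $x_1+x_2\leq\zeta$, with equality only at $y=0$. This holds at $y=0$, where $x_j=\theta_j$, and for large $|y|$, since $x_j\to\pi/2$. If either inequality became an equality at some $y\neq0$, then $\Re\hat p=\Re\hat q=0$ at one of the points $\pm x_1+iy$. The only zero of $K$ on $(i\Rr)^2$ is the origin, whereas $|\Im\hat p|=k_1\sin x_1\,|\sinh y|\neq0$ at these points. The claim follows by continuity.

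The curves $x=x_1$ and $x=\zeta-x_2$ thus meet only at $\theta_1$, and they cut $\Omega$ into three parts. In the middle part, $x_1\leq x<2\pi-x_1$ and $x_2\leq\zeta-x<2\pi-x_2$. So $\Re\hat p\leq0$ and $\Re\hat q\leq0$ there, strictly in the interior. Define
\[
E=\begin{cases}
\hat u\,A(\hat p)&\text{if }0\leq x\leq x_1,\\
F(\hat p,\hat q)&\text{if }x_1\leq x\leq\zeta-x_2,\\
-\hat v\,B(\hat q)&\text{if }\zeta-x_2\leq x\leq\zeta.
\end{cases}
\]
By \eqref{eq:re} and Lemma~\ref{lem:F}, each expression is regular and $O(e^{4|y|})$ on its part, and the expressions agree on the two curves. By Morera's theorem $E$ is holomorphic across the curves, except possibly at $\theta_1$. There $E$ is continuous and vanishes, so the singularity is removable. The only zero of $s_0$ in $\Omega$ is a simple zero at $\theta_1$, and we take $\Phi=E/s_0$.
\end{proof}

We use the Phragm\'en--Lindel\"of principle in the following form \cite[Theorem~12.9]{Ru}. If $f$ is regular on $\Omega$ and $|f|\leq\exp(Ce^{c|y|})$ with $c<\pi/\zeta$, then any bound for $|f|$ on $\partial\Omega$ holds on $\Omega$.

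\begin{lem}\label{lem:pos}
We have $\Re\Phi>0$ on $\Omega$.
\end{lem}

\begin{proof}
The numbers $\hat p(iy)$ and $\hat q(\zeta+iy)$ are positive, and $A$ and $B$ are positive and bounded on $(0,\infty)$. Also $\sin(\omega_j/2)>0$ by \eqref{eq:omega}, and
\[
\sin\frac{\omega_j\mp iy}2=\sin\frac{\omega_j}2\cosh\frac y2\mp i\cos\frac{\omega_j}2\sinh\frac y2 .
\]
So \eqref{eq:BVP} gives $\Re\Phi>0$ and $\Phi=O(e^{|y|/2})$ on $\partial\Omega$.

On $\Omega$, the modulus of $\cos(\frac\omega2-\frac\zeta4)$ lies between $\cos\frac\zeta4\cosh\frac y2>0$ and $\cosh\frac y2$. The principle, applied to $\Phi/\cos(\frac\omega2-\frac\zeta4)$, shows that $\Phi=O(e^{|y|/2})$ on all of $\Omega$. Since $\frac12<\frac\pi\zeta$, it now applies to $e^{-\Phi}$ and gives $|e^{-\Phi}|\leq1$. Thus $\Re\Phi\geq0$, and the inequality is strict by the minimum principle.
\end{proof}

To state the formula, let $T_a(z)=\cos(a\arccos z)$, which is holomorphic on $\Cc\setminus(-\infty,-1]$, and set
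\[
w(p)=T_{\pi/\zeta}\Bigl(\frac{2p-(p_1+p_2)}{p_2-p_1}\Bigr),\qquad \hat w(\omega)=\cos\frac{\pi\omega}\zeta,\qquad \hat g=\frac{\hat u}{\hat v}=-\frac{s_1}{s_2}.
\]
Then $w(\hat p(\omega))=\hat w(\omega)$ for $0\leq x<\pi$. Let $\Gamma$ be the half-line $\{x=\zeta,\ y<0\}$, oriented from $\zeta$ to infinity.

\begin{thm}\label{thm:main}
Under \eqref{eq:hyp}, the function $A$ extends meromorphically to $\Cc\setminus(-\infty,p_1]$, where
\begin{multline}\label{eq:main}
A(p)=\frac{\mu_1r_2-\mu_2}{1-r_1r_2}\left(\frac{w(0)-\hat w(\omega_1)}{w(p)-\hat w(\omega_1)}\right)^{-\chi}\\
\times\exp\left[\frac1{2i\pi}\int_\Gamma\log\Bigl(\frac{\hat g(\tau)}{\hat g(\bar\tau)}\Bigr)\left(\frac{\hat w'(\tau)}{\hat w(\tau)-w(p)}-\frac{\hat w'(\tau)}{\hat w(\tau)-w(0)}\right)\dd\tau\right].
\end{multline}
The logarithm is continuous on $\Gamma$, and its limit at $\zeta$ lies in $i(-\pi,\pi]$. The index is
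\[
\chi=\begin{cases}
0&\text{if }\omega_1\geq\zeta,\text{ that is, if }\hat u(\zeta)\leq0,\\
-1&\text{if }\omega_1<\zeta,\text{ that is, if }\hat u(\zeta)>0.
\end{cases}
\]
\end{thm}

\begin{proof}
The two descriptions of $\chi$ agree because $\hat u=s_0s_1$ and $s_0(\zeta)<0$. Let $\hat A=\Phi/s_1$, which continues $A(\hat p)$ to $\Omega$. By the construction of $\Phi$, we have $\hat A(\theta_1)=A(0)$. We work in the half-strip $\Omega^-=\Omega\cap\{y\leq0\}$, with the point $\omega_1$ removed.

\emph{A bounded argument.} We have $s_1/c_1=\sin a\cosh b+i\cos a\sinh b$, with $a=\frac{\omega_1-x}2\in(-\pi,\pi)$ and $b=-\frac y2\geq0$. So $s_1$ avoids the half-line $-i[0,\infty)$, and we take $\arg s_1\in(-\frac\pi2,\frac{3\pi}2)$. By Lemma~\ref{lem:pos} we may take $\arg\Phi\in(-\frac\pi2,\frac\pi2)$. Thus $\hat A$ has a continuous logarithm whose imaginary part
\[
h=\arg\Phi-\arg s_1
\]
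is bounded.

\emph{Its boundary values.} On the side $x=0$ we have $h=0$ by \eqref{eq:BVP}. On $[0,\zeta]$ the function $\Phi$ is real near $0$, hence real throughout, hence positive. So on this segment $h=0$ for $x<\omega_1$, and $h=-\pi$ for $x>\omega_1$.

On $\Gamma$, the product $\hat g\hat A=-B(\hat q)$ is real and non-zero, so $\hat g(\tau)/\hat g(\bar\tau)=e^{-2ih(\tau)}$. As $\tau\to\zeta$, the value $h(\tau)$ tends to $0$, $-\frac\pi2$ or $-\pi$, according as $\omega_1>\zeta$, $\omega_1=\zeta$ or $\omega_1<\zeta$. In all three cases the logarithm in \eqref{eq:main} equals $-2i(h-\pi\chi)$.

\emph{Poisson's formula.} The function $\hat w$ maps the interior of $\Omega^-$ conformally onto the upper half-plane. It sends $\Gamma$, the segment $[0,\zeta]$ and the side $x=0$ to $(-\infty,-1)$, $[-1,1]$ and $[1,\infty)$. In the variable $t=\hat w(\tau)$, the boundary values of $h$ are therefore, up to finitely many points,
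\begin{equation}\label{eq:H}
H(t)=\pi\chi\,\mathbf 1_{\{t<\hat w(\omega_1)\}}-\frac1{2i}\log\Bigl(\frac{\hat g(\tau)}{\hat g(\bar\tau)}\Bigr)\mathbf 1_{\{t<-1\}} .
\end{equation}
Since $\theta_1<\omega_1$, the function $H$ vanishes near $\hat w(\theta_1)=w(0)$. A bounded harmonic function in a half-plane is the Poisson integral of its boundary values. It follows that
\begin{equation}\label{eq:Poisson}
\log\frac{\hat A(\omega)}{A(0)}=\frac1\pi\int_\Rr H(t)\left(\frac1{t-\hat w(\omega)}-\frac1{t-w(0)}\right)\dd t ,
\end{equation}
because both sides are holomorphic inside $\Omega^-$, have imaginary part $h$, and tend to $0$ at $\theta_1$.

The first term of \eqref{eq:H} contributes $\chi\log\frac{\hat w(\omega)-\hat w(\omega_1)}{w(0)-\hat w(\omega_1)}$. The second contributes the bracket in \eqref{eq:main}, since $t$ runs from $-1$ to $-\infty$ along $\Gamma$. With \eqref{eq:mass}, this proves \eqref{eq:main} at $p=\hat p(\omega)$ for $\omega$ inside $\Omega^-$ and near the side $x=0$, hence on an open subset of $\{\Re p>0\}$. Finally, $w$ maps $\Cc\setminus(-\infty,p_1]$ into $\Cc\setminus(-\infty,-1]$. So the right-hand side of \eqref{eq:main} is meromorphic on the whole cut plane, and the identity theorem concludes.
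\end{proof}

Exchanging the indices gives $B$. Equation \eqref{eq:FE} then gives the Fourier transform of $\Pi$.

\section{Differences and similarities with the printed formula}\label{sec:diff}

The curve used in \cite{FFR2} is the set $\Hh$ of roots $p$ of $K(p,q)=0$ with $q\geq q_2$. It is a branch of hyperbola, or a vertical line if $\rho=0$. In our notation,
\[
\Hh=\hat p(\zeta+i\Rr)=\hat p(\beta+i\Rr).
\]
The domain to its right is $\Hh^o_+=\hat p(\{0\leq x<\beta\})$, which is contained in our cut plane. On $\Hh$ put $g(p)=u(p,q)/v(p,q)$, with $q\geq q_2$ as above. Theorem~4.1 of \cite{FFR2} asserts that the continuation of $A$ to the cut plane satisfies
\begin{equation}\label{eq:false}
g(p)A(p)=g(\bar p)A(\bar p),\qquad p\in\Hh .
\end{equation}
Theorem~4.3 of \cite{FFR2} deduces a formula on $\Hh^o_+$ of the same shape as \eqref{eq:main}, built on the function $w_\beta(p)=T_{\pi/\beta}\bigl(\frac{2p-(p_1+p_2)}{p_2-p_1}\bigr)$. The two statements compare as follows.

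\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
&\cite[Theorem~4.3]{FFR2}&Theorem~\ref{thm:main}\\ \hline
Domain of validity&$\Hh^o_+$&$\Cc\setminus(-\infty,p_1]$\\
Gluing exponent&$\pi/\beta$&$\pi/(2\pi-\beta)$\\
Contour&on $\Hh$, where $x=\beta$&on the lift $x=2\pi-\beta$ of $\Hh$\\
Value at the pole&$w_\beta(p_0)$&$\hat w(\omega_1)$, with $\hat p(\omega_1)=p_0$\\
$\chi=-1$ when&$\hat u(\zeta)<0$&$\hat u(\zeta)>0$\\
Factor $1/(2i\pi)$&omitted&present\\ \hline
\end{tabular}
\end{center}

\subsubsection*{$\bullet$ Behavior at infinity}
Let $\alpha=(\delta_1+\delta_2-\pi)/\zeta$. It lies in $(0,1)$, because $\pi<\zeta<\delta_1+\delta_2<2\pi$. By \eqref{eq:BVP}, as $\tau\to\infty$ on $\Gamma$,
\[
h(\tau)=\arg s_2(\tau)-\arg s_1(\tau)\longrightarrow\frac{\omega_2-\pi}2-\frac{\pi-\omega_1+\zeta}2=(\alpha-1)\zeta .
\]
So $H$ tends to $(\alpha-1)\zeta$ at $-\infty$ and vanishes near $+\infty$. Since $\hat w(x-i\eta)\sim\frac12e^{\pi(\eta+ix)/\zeta}$ as $\eta\to+\infty$, formula \eqref{eq:Poisson} gives, for $0\leq x\leq\zeta$,
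\begin{equation}\label{eq:asym}
\lim_{\eta\to+\infty}h(x-i\eta)=(\alpha-1)x,\qquad \lim_{p\to+\infty}\frac{\log A(p)}{\log p}=\alpha-1 .
\end{equation}
This exponent is consistent with the singularity $|z|^{-\alpha}$ of the driftless invariant density \cite{W1}.

\subsubsection*{$\bullet$ A counterexample to the printed formula}
Take $\Sigma=I$, $\mu=(-1,-1)$ and $r_1=r_2=\sqrt3$, so that \eqref{eq:hyp} holds. Then $\beta=\pi/2$, $p_1=1-\sqrt2$, $p_2=1+\sqrt2$, and
\[
\Hh^o_+=\{\Re p>1\},\qquad w_\beta(p)=p(p-2).
\]
Since $w_\beta(2)=w_\beta(0)$, the printed formula gives $A(2)=A(0)$. This is so whatever the orientation of the contour, the branch of the logarithm or the factor in front of the integral. But $A(2)=A(0)$ forces $\nu_1$ to be concentrated at $0$. Then $A$ is constant, contrary to \eqref{eq:asym}. The same contradiction occurs for all nearby parameters, since the equation $w_\beta(p)=w_\beta(0)$ keeps a real root near $2$.

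A different normalizing constant would not help. Here $\delta_1=\delta_2=5\pi/6$ and $\alpha=4/9$, so $A(p)=p^{-5/9+o(1)}$. On the other hand, $\arg g$ tends to $\pm\pi/6$ at the two ends of $\Hh$. The printed expression, taken over one half of $\Hh$ and with the factor $1/(2i\pi)$ as in \cite{FR}, is therefore $p^{\pm1/3+o(1)}$.

\subsubsection*{$\bullet$ The boundary condition}
The failure is generic.

\begin{prop}
If $\alpha\neq\frac12$, then \eqref{eq:false} fails at all points of $\Hh$ of sufficiently large modulus.
\end{prop}

\begin{proof}
Condition \eqref{eq:false} says that $g(p)A(p)$ is real. By conjugation it suffices to consider $p=\hat p(\zeta-i\eta)=\hat p(\beta+i\eta)$ with $\eta>0$. Then $A(p)$ is the conjugate of $\hat A(\beta-i\eta)$, while $g(p)=\hat g(\zeta-i\eta)$ is a negative multiple of $1/\hat A(\zeta-i\eta)$. So $-g(p)A(p)$ has argument $-h(\beta-i\eta)-h(\zeta-i\eta)$. By \eqref{eq:asym} this tends to $2\pi(1-\alpha)$, which is not a multiple of $\pi$.
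\end{proof}

The error in \cite{FFR2} lies in the last step of the proof of its Proposition~A.1. The relation $uA+vB=0$ is obtained there on the covering, and is then asserted at all zeros of $K$ in the product of the two cut planes. This cannot hold at a point of the ellipse with $p,q>0$, where $u$, $v$, $A$ and $B$ are all positive. In fact, as $\omega$ crosses $\Omega$, the point $\hat p(\omega)$ passes through the cut $(-\infty,p_1]$ at $x=\pi$. The boundary condition at $x=\zeta$ therefore concerns the next branch of $A$.

\subsubsection*{$\bullet$ An explicit case}
If $\omega_1=\omega_2=\pi$, the bounded harmonic function $\arg\Phi$ vanishes on $\partial\Omega$. So $\Phi$ is constant and $A(p)=A(0)(1-p/p_1)^{-1/2}$. Thus $\nu_1$ has a density proportional to $|z|^{-1/2}e^{p_1|z|}$, which is the form of the explicit example in \cite{FFR1}. In this case the two branches of $A$ differ only by a sign, so \eqref{eq:false} happens to hold.

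\appendix
\section{Existence of a stationary process}\label{app}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that the counterexamples above are not vacuous.

\begin{prop}
Under \eqref{eq:hyp}, equation \eqref{eq:Z} has a stationary weak solution.
\end{prop}

\begin{proof}
Williams \cite{W2} proved that the driftless process has a decomposition \eqref{eq:Z} when, in coordinates where $\Sigma=I$, the two reflection angles (measured from the normals, towards the vertex) sum to less than the angle of the wedge. This is automatic for $\zeta>\pi$. Girsanov's theorem adds the drift, so there is a solution with $Z_0=0$.

Let $\ell_1(z)=r_1z_2-z_1$, $\ell_2(z)=r_2z_1-z_2$ and $V=(\ell_1^+)^3+(\ell_2^+)^3$. We have $\ell_j(R_j)=0$, and the other form is non-positive on the $j$th half-axis. So $R_j\cdot\nabla V=0$ on that half-axis. The identities
\[
(r_1r_2-1)z_1=\ell_1+r_1\ell_2,\qquad (r_1r_2-1)z_2=\ell_2+r_2\ell_1
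\]
show that $\max(\ell_1,\ell_2)>0$ on $S\setminus\{0\}$. Since $\ell_j(\mu)<0$ by \eqref{eq:hyp}, we get $\mathcal GV\leq C-c|z|^2$ on $S$, with $c>0$. It\^o's formula then gives $\frac1T\int_0^T\mathbb E|Z_t|^2\,\dd t\leq C/c$ for all $T>0$.

We finish with the Krylov--Bogoliubov argument. Let $U$ be uniform on $[0,T]$ and independent of the process. By the last bound and \eqref{eq:osc}, the laws of $(Z_{U+\cdot},\,X_{U+\cdot}-X_U,\,Y_{U+\cdot}-Y_U)$ are tight as $T\to\infty$. Equation \eqref{eq:Z}, the conditions on $Y$, and the independence of the increments of $X$ from the past are all preserved under weak limits. A time shift by $t$ changes the law of $Z_{U+\cdot}$ by at most $t/T$ in total variation, so every limit is stationary.
\end{proof}

\end{document}
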